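\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\err}{\mathsf{err}}
\DeclareMathOperator{\sgn}{sgn}
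\allowdisplaybreaks

\begin{document}

\title[MFL of co-evolutionary networks with rough adaptation]{Mean field limits of co-evolutionary signed networks with rough adaptation rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gkogkas, Kuehn and Xu derived the mean field limit (MFL) of Kuramoto oscillators on co-evolutionary signed networks with a Lipschitz adaptation rule. Rules that model spike-timing-dependent plasticity, however, are discontinuous. We show that generically no regularity is needed. For every bounded Borel rule, and for dense or sparse signed initial graphs, the MFL exists and is unique for all times for a residual set of frequency profiles. For Riemann integrable rules and Kuramoto's coupling, a generic result holds with constant frequencies. For rules of bounded variation, it suffices that the frequencies contain an arbitrarily small fractional Brownian fluctuation, of any Hurst index. A modulus of continuity of the rule guarantees the MFL for all data if and only if it satisfies a second order Osgood condition. Finally, we answer a question of the same authors: absolute continuity of the MFL is preserved for analytic kernels, but may be lost for smooth ones.
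\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the behaviour, as $N\to\infty$, of the co-evolutionary Kuramoto network
\begin{align}
\dot\phi_i&=\omega_i(t)+\frac1N\sum_{j=1}^NW_{ij}(t)g(\phi_j-\phi_i),\label{net-a}\\
\dot W_{ij}&=-\eps\bigl(W_{ij}+h(\phi_j-\phi_i)\bigr),\label{net-b}
\end{align}
with phases $\phi_i\in\T=\R/\mathbb Z$, natural frequencies $\omega_i$, signed weights $W_{ij}$ and a rate $\eps>0$. We ask how regular the adaptation rule $h$ has to be for a mean field limit (MFL) to exist. The question arises in applications. In spike-timing-dependent plasticity, a synapse is strengthened or weakened according to which of two neurons fires first, and so the corresponding phase rule jumps at the origin \cite{MLHBT07,DBB23}.

\subsection{Macroscopic limits of interacting particle systems}

The classical theory of MFLs \cite{BH77,D79,N84} rests on a stability estimate for Lipschitz kernels. It applies to \emph{every} weakly convergent sequence of initial data. For extensions to static heterogeneous graphs, see \cite{KM18,KX22,JPS25}.

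Gkogkas, Kuehn and Xu \cite{GKX22} obtained an MFL for \eqref{net-a}-\eqref{net-b} with Lipschitz $g$ and $h$, describing the initial graphs by signed digraph measures. Later works treat nonlinear weight dynamics \cite{T25}, weights that interact with each other \cite{A26}, and diffusions with convergence in cut distances \cite{Z25,CP26}. In these works the adaptation is again Lipschitz in the states. Discontinuous adaptation is considered in \cite{BCH26}, for a model with one weight per particle, on a short time interval and for smooth chaotic data.

If $g\equiv1$, then \eqref{net-a}-\eqref{net-b} reduces to a damped Newtonian system with pair force $-\eps h$. For Newtonian systems, Hauray \cite{H13} treated the one-dimensional Coulomb force, which has a jump. Jabin and Wang \cite{JW16} treated bounded forces, for random data and a sufficiently regular limit. For general $g$ the weights carry the whole history of each pair, and no such reduction is available.

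\subsection{Highlights of this paper}

Our starting point is that $h$ enters the phase equation only through time integrals along phase differences. While two oscillators drift past each other, such an integral is stable under perturbations of their paths, however rough $h$ is. The difficulty is thus confined to pairs of nearly equal velocity, and we show that these pairs are generically harmless. As in \cite{GKX22}, the conclusion holds for every convergent sequence of networks. Only the limiting data have to be generic.

Several of our tools have well-known ancestors. Generic uniqueness goes back to Orlicz \cite{O32}; see \cite{MBKM19} for McKean--Vlasov equations. There the \emph{coefficients} are generic, so that Lipschitz ones provide a dense set of well-posed problems. Here $h$ is fixed, and the main work is to find such a set. Transversality is a classical source of uniqueness for discontinuous ODEs \cite{B88}. The second order Osgood condition is known from the Vlasov--Poisson system \cite{CISS23}. Our result on fluctuating frequencies is an instance of regularization by noise \cite{CG16,GLM24}, and it uses a weak-strong comparison in the spirit of \cite{H13}.

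\subsection{Main results and sketch of the proof}

Informally, we prove the following.

\begin{mainthm}
Let $g$ be Lipschitz, and let the initial signed graphs, the initial phases and the frequencies converge in the sense of Definition~\ref{def-conv}. Then \eqref{net-a}-\eqref{net-b} has a unique MFL on every finite time interval in each of these cases.
\begin{enumerate}
\item[(a)] $h$ is any bounded Borel function, and the limiting frequency profile avoids a meagre set.
\item[(b)] $h$ is Riemann integrable, $g$ is $\cC^1$ with $g(0)=0$, the limiting frequencies are constant in time, and the limiting data avoid a meagre set.
\item[(c)] $h$ has bounded variation, and the frequencies contain an independent fractional Brownian fluctuation of any positive amplitude and any Hurst index.
\item[(d)] $h$ has a modulus of continuity $\varpi$ with $\int_0^1(r\varpi(r))^{-1/2}\rd r=\infty$.
\end{enumerate}
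The condition in \textnormal{(d)} is optimal, so exceptional data do occur in \textnormal{(a)} and \textnormal{(b)}. Assertion \textnormal{(a)} is false if $g$ is only H\"older continuous.
\end{mainthm}

The precise statements are Theorems~\ref{th-generic}--\ref{th-osgood}. Case (d) includes all Lipschitz rules. The question of absolute continuity, left open in \cite{GKX22}, is answered by Proposition~\ref{prop-ac} and Example~\ref{ex-focus}. The proof of Theorem~A has four steps.
\smallskip

\noindent\underline{Step I.} We compare solutions of a network with a family of approximate characteristics (Proposition~\ref{prop-compare}). This reduces the MFL to the construction of approximate characteristics that are stable.
\smallskip

\noindent\underline{Step II.} For (a), we use Euler polygons whose slopes have bounded densities. They are stable, with a log-Lipschitz modulus, for every bounded $h$.
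\smallskip

\noindent\underline{Step III.} Constant frequencies cannot produce polygons. For (b), we use finitely many clusters. Liouville's theorem shows that their turning points are typically non-degenerate, and stability persists through such points.
\smallskip

\noindent\underline{Step IV.} For (c), we bound the density of the phases by varying the fluctuation in a short time window. Case (d) follows from a second order Gronwall inequality.

\subsection{Organization of this paper}

Section~\ref{sect-prelim} contains two lemmas on rough functions along paths. Section~\ref{sect-network} introduces the generalized network and the notion of convergence. The results are stated in Section~\ref{sect-results}, tested against examples in Section~\ref{sect-examples}, and proved in Section~\ref{sect-proofs}. Section~\ref{sect-discussion} lists what remains open.

\section{Preliminaries}\label{sect-prelim}

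Functions on $\T$ are identified with $1$-periodic functions, and paths in $\T$ with their lifts. We write $\|\cdot\|_\infty$ for the supremum norm, $d_{\BL}$ for the bounded Lipschitz metric, $f_\#\mu$ for a push-forward, and $|S|$ for the Lebesgue measure of a set $S$. A subset of a complete metric space is \emph{residual} if it contains a countable intersection of dense open sets. A \emph{modulus} is a continuous, non-decreasing, concave function $\varpi\colon\R^+\to\R^+$ that vanishes exactly at $0$.

Fix $T>0$, and let $\mathcal W$ be the space of absolutely continuous paths $[0,T]\to\T$, with the complete metric
\[
d_\T(\vartheta(0),\theta(0))+\int_0^T|\dot\vartheta-\dot\theta|\,\rd t .
\]
Let $h\colon\T\to\R$ be bounded and Borel. Denote by $h_*\le h\le h^*$ its semicontinuous envelopes, and by $h_n$ its convolutions with a standard sequence of non-negative mollifiers.

\begin{definition}
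A measurable $f\colon[0,T]\to\R$ is a \emph{selection along} $\vartheta\in\mathcal W$ if
\[
h_*(\vartheta)\le f\le h^*(\vartheta)\quad\text{and}\quad(f-h(\vartheta))\dot\vartheta=0\qquad\text{a.e. on }[0,T].
\]
The path $\vartheta$ is \emph{determinate} if for a.e.\ $t$ either $\dot\vartheta(t)\ne0$ or $h$ is continuous at $\vartheta(t)$.
\end{definition}

Thus $h(\vartheta)$ is always a selection, and it is the only one if $\vartheta$ is determinate. Other selections describe sliding along a discontinuity. Recall that $\int_0^th(\vartheta)\dot\vartheta\,\rd s=\int_{\vartheta(0)}^{\vartheta(t)}h$ for bounded Borel $h$ and absolutely continuous $\vartheta$ \cite{SV69}. The second condition on $f$ is therefore equivalent to
\begin{equation}\label{chain}
\int_0^tf\dot\vartheta\,\rd s=\int_{\vartheta(0)}^{\vartheta(t)}h(x)\,\rd x,\qquad t\in[0,T].
\end{equation}

\begin{lemma}\label{le-closure}
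Let $\vartheta_n\to\vartheta$ in $\mathcal W$. Let $f_n$ be selections along $\vartheta_n$, or let $f_n=h_n(\vartheta_n)$. Then every weak-$*$ limit point of $(f_n)$ in $L^\infty(0,T)$ is a selection along $\vartheta$. If $\vartheta$ is determinate, then $f_n\to h(\vartheta)$ weakly-$*$.
\end{lemma}
\begin{proof}
The two inequalities pass to the limit by semicontinuity and Fatou's lemma. So does \eqref{chain}, because $\dot\vartheta_n\to\dot\vartheta$ and $h_n\to h$ in $L^1$. The last claim follows by weak-$*$ compactness.
\end{proof}

The next estimate will take the place of Lipschitz continuity of $h$.

\begin{lemma}\label{le-cross}
Let $\theta$ be a path whose velocity $v=\dot\theta$ is Lipschitz and does not vanish on $[s_0,s_1]$. Let $f$ be a selection along $\vartheta=\theta+\delta$. Suppose that $|h-c|\le\zeta$, for some constant $c$, on an open interval containing $\theta([s_0,s_1])$ and $\vartheta([s_0,s_1])$. Then
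\[
\Bigl|\int_{s_0}^{s_1}(f-h(\theta))\,\rd s\Bigr|\le\zeta\left(\frac{|\delta(s_0)|}{|v(s_0)|}+\frac{|\delta(s_1)|}{|v(s_1)|}+\int_{s_0}^{s_1}\Bigl(\frac{|\dot\delta|}{|v|}+\frac{|\delta||\dot v|}{v^2}\Bigr)\rd s\right).
\]
\end{lemma}
\begin{proof}
Put $G(s)=\int_{\theta(s)}^{\vartheta(s)}(h(x)-c)\,\rd x$. Then $|G|\le\zeta|\delta|$ and $|f-c|\le\zeta$. By \eqref{chain}, $\dot G=(f-c)(v+\dot\delta)-(h(\theta)-c)v$. Hence
\[
f-h(\theta)=\frac{\dot G}{v}-\frac{(f-c)\dot\delta}{v},
\]
and it remains to integrate the first term by parts.
\end{proof}

\section{Generalized co-evolutionary Kuramoto network}\label{sect-network}

The following assumptions are in force unless stated otherwise.
\begin{itemize}
\item[$\mathbf{(A1)}$] The space of labels $A$ is Polish, and $\mu$ is a Borel probability measure on $A$.
\item[$\mathbf{(A2)}$] $g\colon\T\to\R$ is Lipschitz.
\item[$\mathbf{(A3)}$] $h\colon\T\to\R$ is bounded and Borel.
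\item[$\mathbf{(A4)}$] The \emph{datum} $D=(\phi_0,\omega,\eta_0)$ consists of $\phi_0\in\cC(A,\T)$, $\omega\in\cC(\R^+\times A)$ and a signed digraph measure $\eta_0$. The latter is a weakly continuous family $(\eta_0^a)_{a\in A}$ of signed measures on $A$ with $\|\eta_0\|=\sup_a|\eta_0^a|(A)<\infty$.
\end{itemize}

For a continuous map $\Psi\colon A\to\mathcal W$, $a\mapsto\Psi_a$, put $\theta_{ab}=\Psi_b-\Psi_a$ and
\begin{align*}
\Gamma_t(a,b)&=-\eps\,g(\theta_{ab}(t))\int_0^t\e^{-\eps(t-s)}h(\theta_{ab}(s))\,\rd s,\\
F[\Psi](t,a)&=\e^{-\eps t}\int_Ag(\theta_{ab}(t))\,\rd\eta_0^a(b)+\int_A\Gamma_t(a,b)\,\rd\mu(b).
\end{align*}
The \emph{equation of characteristics} is
\begin{equation}\label{char}
\dot\Phi_a(t)=\omega(t,a)+F[\Phi](t,a),\qquad\Phi_a(0)=\phi_0(a),
\end{equation}
and the candidate for the MFL is the law $\nu_t$ of $a\mapsto\Phi_a(t)$ under $\mu$.

\begin{remark}\label{rem-source}
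In \cite{GKX22} the data are a vertex space $X$, a signed digraph measure $\bar\eta_0$ on $X$ and fibre measures $\nu_0^x$. They fit into $\mathbf{(A4)}$ with $A=X\times\T$, $\phi_0(x,\phi)=\phi$, $\rd\mu=\rd\nu_0^x(\phi)\rd x$ and $\rd\eta_0^{(x,\phi)}(y,\psi)=\rd\nu_0^y(\psi)\rd\bar\eta_0^x(y)$. The memory term of \cite{GKX22} uses the product of the laws of a fibre at times $s$ and $t$. Equation \eqref{char} uses their joint law, as do \cite{T25,CP26}. The two agree for Dirac fibres, which are the ones used in \cite{GKX22} to represent \eqref{net-a}-\eqref{net-b}. They also agree for probability fibres if $g$ is constant.
\end{remark}

The next definition covers both \eqref{net-a}-\eqref{net-b} and \eqref{char}.

\begin{definition}
A \emph{network} $\cN=(B,m,\pi,\varphi_0,w,\kappa)$ consists of a probability space $(B,m)$, measurable maps $\pi\colon B\to A$, $\varphi_0\colon B\to\T$ and $w\colon[0,T]\times B\to\R$, the last integrable in $t$, and a kernel $(\kappa^a)_{a\in B}$ of signed measures on $B$ with $\|\kappa\|<\infty$.

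A \emph{solution} is a family of paths $\varphi_a\in\mathcal W$ with $\varphi_a(0)=\varphi_0(a)$, together with selections $h_{ab}$ along $\vartheta_{ab}=\varphi_b-\varphi_a$, all jointly measurable, such that for every $a$ and a.e.\ $t$,
\begin{equation}\label{gen}
\begin{split}
\dot\varphi_a&=w(t,a)+\e^{-\eps t}\int_Bg(\vartheta_{ab})\,\rd\kappa^a(b)+\int_BV_{ab}\,g(\vartheta_{ab})\,\rd m(b),\\
V_{ab}(t)&=-\eps\int_0^t\e^{-\eps(t-s)}h_{ab}(s)\,\rd s .
\end{split}
\end{equation}
It is \emph{classical} if $h_{ab}=h(\vartheta_{ab})$.
\end{definition}

The system \eqref{net-a}-\eqref{net-b} is the case where $B=\{1,\dots,N\}$, $m$ is uniform, $\kappa^i=\frac1N\sum_jW_{ij}(0)\delta_j$ and $W_{ij}(t)=\e^{-\eps t}W_{ij}(0)+V_{ij}(t)$. The map $\pi$ assigns a label to each oscillator. Classical solutions are then the Carath\'eodory solutions.

\begin{proposition}
Every finite network has a solution.
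\end{proposition}
\begin{proof}
Solve \eqref{net-a}-\eqref{net-b} with $h_n$ in place of $h$. The functions $\dot\phi_i-\omega_i$ are bounded and equicontinuous, uniformly in $n$. Hence the phases converge in $\mathcal W$ along a subsequence, and Lemma~\ref{le-closure} applies.
\end{proof}

\begin{definition}\label{def-conv}
Networks $\cN_n$ \emph{converge} to $D$ if $\sup_n\|\kappa_n\|<\infty$, the measures $\mu_n=(\pi_n)_\#m_n$ converge weakly to $\mu$, and for every $f\in\cC_{\sf b}(A)$ the quantities
\begin{gather*}
d_\T\bigl(\varphi_{n,0}(a),\phi_0(\pi_na)\bigr),\qquad\int_0^T|w_n(t,a)-\omega(t,\pi_na)|\,\rd t,\\
\int_{B_n}f\circ\pi_n\,\rd\kappa_n^a-\int_Af\,\rd\eta_0^{\pi_na}
\end{gather*}
tend to zero uniformly in $a\in B_n$.
\end{definition}

For compact $A$, the last condition is uniform convergence in $d_{\BL}$, as in \cite{GKX22}. Every datum is then a limit of finite networks: choose labels that become dense and have limiting distribution $\mu$, and move the mass of $\eta_0^{\pi i}$ to the nearest labels. The measures $\eta_0^a$ may be atomic, so sparse graphs are allowed.

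For a solution $\varphi$ of a network and a map $\Psi\colon A\to\mathcal W$, put
\[
E_t(\varphi,\Psi)=\sup_{a\in B}\Bigl(d_\T(\varphi_a(0),\Psi_{\pi a}(0))+\int_0^t|\dot\varphi_a-\dot\Psi_{\pi a}|\,\rd s\Bigr).
\]

\begin{definition}
The datum $D$ is \emph{regular on $[0,T]$} if \eqref{char} has a continuous solution $\Phi\colon A\to\mathcal W$ such that $E_T(\varphi^n,\Phi)\to0$ for all networks $\cN_n\to D$ and all solutions $\varphi^n$ of $\cN_n$. It is \emph{regular} if this holds for every $T$.
\end{definition}

Regularity contains both well-posedness and approximation. Taking the constant sequence $(A,\mu,\mathrm{id},\phi_0,\omega,\eta_0)$ shows that $\Phi$ is unique, even among non-classical solutions. For finite networks converging to $D$, we have $\Phi_\#\mu_N\to\Phi_\#\mu$ weakly on path space, and hence
\[
\lim_{N\to\infty}\sup_{t\le T}d_{\BL}\Bigl(\frac1N\sum_{i=1}^N\delta_{\phi_i(t)},\nu_t\Bigr)=0 .
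\]

\section{Existence and approximation of the mean field limit}\label{sect-results}

We equip $\cC(\R^+\times A)$ with the topology of locally uniform convergence.

\begin{theorem}\label{th-generic}
Assume $\mathbf{(A1)}$-$\mathbf{(A3)}$, with $A$ compact and $\mu$ non-atomic. For all $\phi_0$ and $\eta_0$ as in $\mathbf{(A4)}$, the datum $(\phi_0,\omega,\eta_0)$ is regular for a residual set of $\omega\in\cC(\R^+\times A)$.
\end{theorem}

Non-atomicity concerns the labels only. The initial phases may all coincide.

We turn to constant frequencies. For compact $A$ and $K_0>0$, let $\mathcal G_{K_0}$ be the set of $\eta_0$ with $\|\eta_0\|\le K_0$. It is complete for the metric $\sup_ad_{\BL}$, since closed balls of signed measures on $A$ are $d_{\BL}$-compact.

\begin{theorem}\label{th-constant}
Let $A$ be compact and totally disconnected, and let $\mu$ be non-atomic. Let $g\in\cC^1(\T)$, and let $h$ satisfy $\mathbf{(A3)}$ and be continuous almost everywhere. Assume that $g(0)=0$, or that $h$ is Lipschitz near $0$. Then the regular data are residual in the space $\cC(A,\T)\times\cC(A)\times\mathcal G_{K_0}$ of data with time-independent frequencies.
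\end{theorem}

The standard example is $A=\{0,1\}^\N$, which is the unit interval with jumps of the data allowed at dyadic points.

For rules of finite total variation $\Var(h)$ over $\T$, there are explicit classes of regular data.

\begin{theorem}\label{th-BV}
Assume $\mathbf{(A1)}$-$\mathbf{(A4)}$ and $\Var(h)<\infty$. Let $A=X\times Z$, let $\rd\mu(x,z)=\rd P^x(z)\,\rd\mu_X(x)$ with probability measures $P^x$, and let $\eta_0^{(x,z)}$ be independent of $z$. Write $\nu_t^x$ for the law of $z\mapsto\Phi_{(x,z)}(t)$ under $P^x$, and put $L_0=\Lip(g)(\|\eta_0\|+\|h\|_\infty)$.
\begin{enumerate}
\item[(i)] Let $Z=\cC(\R^+)$, and let $P^x$ be the law of $\sigma$ times a fractional Brownian motion of Hurst index $\alpha$, where $\sigma>0$ and $0<\alpha<1$. Let $\phi_0=\phi_0(x)$ and $\omega(t,x,z)=\bar\omega(t,x)+z(t)$. Then $D$ is regular. For $t>0$, $\nu_t^x$ has a density bounded by $C\min\{t,1\}^{-1-\alpha}$, with $C$ independent of $t$ and $x$.
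\item[(ii)] Let $Z=\T$, let each $P^x$ have a density bounded by $M$, and let $\phi_0(x,z)=z$ and $\omega=\omega(t,x)$. If
\[
5\eps\|g\|_\infty M\,\Var(h)\,T^2\e^{L_0T}\le1,
\]
then $D$ is regular on $[0,T]$, and $\nu_t^x$ has a density bounded by $2M\e^{L_0t}$.
\end{enumerate}
\end{theorem}

For instance, let $X$ be compact and $W_{ij}(0)=W(x_i,x_j)$ with $W$ continuous. If the labels $(x_i,z_i)$ are sampled independently from $\mu$, then the networks converge almost surely, and the theorem applies to them.

\begin{theorem}\label{th-osgood}
For a modulus $\varpi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^1(r\varpi(r))^{-1/2}\,\rd r=\infty$.
\item[(ii)] Whenever $A$ is compact, $g$ is Lipschitz and $|h(x)-h(y)|\le\varpi(d_\T(x,y))$ for all $x,y$, every datum is regular.
\end{enumerate}
\end{theorem}

If $\varpi(r)=r\log^p(1/r)$ near $0$, then (i) holds exactly for $p\le2$.

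\begin{proposition}\label{prop-ac}
Consider the setting of Theorem~\ref{th-BV}\textnormal{(ii)}, with $X$ compact and with $P^x$ only absolutely continuous. If $g$ and $h$ are real analytic, then $\nu_t^x$ is absolutely continuous for all $x$ and all $t\ge0$.
\end{proposition}

\section{Examples}\label{sect-examples}

\begin{example}[Exceptional data]\label{ex-osgood}
Let $\varpi$ be a modulus with $\int_0^1(r\varpi(r))^{-1/2}\rd r<\infty$. Take $g(\theta)=\sin2\pi\theta$ and
\[
h(\theta)=\varpi\bigl(\operatorname{dist}(\theta,\T\setminus(\tfrac14,\tfrac12))\bigr),
\]
which has modulus $\varpi$. Let $\omega=0$ and $\eta_0=0$. Split $A=\{0,1\}^\N$, with the uniform measure, into two halves, on which $\phi_0=0$ and $\phi_0=\frac14$.

For even $N>16$ and $W_{ij}(0)=0$, start one half of the oscillators at $\frac14$ and the other half at $-r_0$, where $r_0=\pm1/N$. Both sequences converge to $D$. Up to time $T_0=1/(8\|h\|_\infty)$, the former half is at rest and the latter is at $-r(t)$, where $|r|\le\frac18$ and
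\[
\dot r=\tfrac12\e^{-\eps t}Y\cos2\pi r,\qquad\dot Y=\eps\e^{\eps t}\varpi(\max\{r,0\}),\qquad Y(0)=0 .
\]
If $r_0<0$, nothing moves. If $r_0>0$, then $r$ is strictly increasing and $(Y^2)'\ge4\eps\varpi(r)\dot r$. By concavity, $Y^2\ge2\eps(r-r_0)\varpi(r-r_0)$. It follows that
\[
\int_0^{r(t)-r_0}\frac{\rd s}{\sqrt{s\varpi(s)}}\ge ct,\qquad t\le T_0,
\]
with $c>0$ independent of $N$. So $r(t)$ stays away from zero for each $t\in(0,T_0]$, and the two sequences of empirical measures have no common limit. Each of these finite networks has a unique solution on $[0,T_0]$, since $h$ is Lipschitz near the phase differences that occur.
\end{example}

\begin{example}[The coupling cannot be rough]
Let $0<\gamma<1$, and let $g$ be $\gamma$-H\"older with $g(\theta)=-\sgn(\theta)|\theta|^\gamma$ for $|\theta|\le\frac14$. Take $h=0$, $\eta_0^a=\delta_a$ and arbitrary $\phi_0,\omega$. Choose labels with limiting distribution $\mu$, and give each label $a$ to two oscillators. Start them at $\phi_0(a)\pm1/N$ with frequency $\omega(t,a)$, and join them only to each other, with weight $N$. These networks converge to $D$. The two phases are $\phi_0(a)+\int_0^t\omega(s,a)\,\rd s\pm y(t)$, where $\dot y=\e^{-\eps t}(2y)^\gamma$ while $y\le\frac18$. They separate by a distance that does not tend to zero with $N$. Hence $D$ is not regular for \emph{any} $\omega$.
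\end{example}

\begin{example}[Formation of atoms]\label{ex-focus}
This example is modelled on the concentrating electron sheets of \cite{MMZ94}. Let $g\equiv1$, $\omega=0$, $\eta_0=0$, $A=\T$ and $\phi_0(z)=z$. For $k>\eps/4$ and $\beta\ge0$, let
\[
h(\theta)=k\bigl(\tfrac\beta8\sgn\theta-\theta\bigr),\qquad|\theta|\le\tfrac14,
\]
with $\sgn0=0$, and extend $h$ so that it is smooth away from $0$. Let $\mu$ be uniform on $[-\frac18,\frac18]$. Then $\Phi_z(t)=J(t)z$ solves \eqref{char} for $|z|\le\frac18$, provided that $|J|\le1$ and
\[
\ddot J+\eps\dot J=\eps k(\beta\sgn J-J),\qquad J(0)=1,\quad\dot J(0)=0 .
\]
Put $\Omega=(\eps k-\eps^2/4)^{1/2}$, $t_*=\pi/\Omega$, $q=\e^{-\eps t_*/2}$ and
\[
S(t)=\e^{-\eps t/2}\bigl(\cos\Omega t+\tfrac{\eps}{2\Omega}\sin\Omega t\bigr).
\]

If $\beta=0$, then $h$ is smooth and $J=S$, and $\mu$ may be replaced by any smooth even density supported in $[-\frac18,\frac18]$. Since $S(t_*)=-q<0$, the MFL is a Dirac mass at some time in $(0,t_*)$. Thus Proposition~\ref{prop-ac} fails for smooth kernels.

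If $\beta=q/(1+q)$, then $J=\beta+(1-\beta)S$ on $[0,t_*]$, and $J(t_*)=\dot J(t_*)=0$. We may continue with $J=0$, or with $J(t)=\beta(1-S(t-t_*))$. Both choices give classical solutions $\phi_i=Jz_i$ of the finite networks with $z_i=(2i-1-N)/(8N)$, because $\frac1N\sum_j\sgn(z_j-z_i)=-8z_i$. Thus Theorem~\ref{th-BV}(ii) cannot hold for all times.
\end{example}

\section{Proofs of main results}\label{sect-proofs}

\subsection{A criterion for regularity}

A continuous map $\Psi\colon A\to\mathcal W$ is a \emph{reference family} if, whenever $\mu_n\to\mu$ weakly,
\begin{equation}\label{ref}
\sup_{a\in A}\Bigl|\int_A\Gamma_t(a,b)\,\rd(\mu_n-\mu)(b)\Bigr|\to0\qquad\text{for every }t\in[0,T].
\end{equation}
We call $\Psi$ \emph{determinate} if, for every $a$, the path $\theta_{ab}$ is determinate for $\mu$-a.e.\ $b$.

\begin{lemma}\label{le-ref}
A continuous map $\Psi\colon A\to\mathcal W$ is a reference family in each of the following cases.
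\begin{enumerate}
\item[(i)] $A$ is compact, and $\Psi$ is determinate or locally constant.
\item[(ii)] $h$ is continuous almost everywhere, and the law of $b\mapsto\Psi_b(s)$ under $\mu$ is absolutely continuous for every $s>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By compactness, it suffices to consider the integral in \eqref{ref} along sequences $a_n\to a$. Both $\delta_{a_n}\otimes\mu_n$ and $\delta_{a_n}\otimes\mu$ converge weakly to $\delta_a\otimes\mu$. The bounded function $\Gamma_t$ is continuous almost everywhere for this measure, by Lemma~\ref{le-closure} or because it is locally constant. The claim follows from the portmanteau theorem.

(ii) The same argument, with the compact parameter $(x,y)\in\T^2$ in place of $a$, gives for $s>0$
\[
\sup_{x,y}\Bigl|\int_Ag(\Psi_b(t)-x)h(\Psi_b(s)-y)\,\rd(\mu_n-\mu)(b)\Bigr|\to0 .
\]
Now integrate in $s$ and use dominated convergence.
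\end{proof}

The \emph{defect} of $\Psi$ with respect to a datum $D$ is
\[
\Delta(\Psi,D)=\sup_{a\in A}\Bigl(d_\T(\Psi_a(0),\phi_0(a))+\int_0^T\bigl|\dot\Psi_a(t)-\omega(t,a)-F[\Psi](t,a)\bigr|\,\rd t\Bigr).
\]

Let $\varphi$ solve a network $\cN$. For $a,b\in B$ we suppress $\pi$ in $\Psi_a$, $\theta_{ab}$ and $\Gamma_t(a,b)$, and we put $E(t)=E_t(\varphi,\Psi)$. Let $\delta_a$ be a lift of $\varphi_a-\Psi_a$ with $|\delta_a(0)|\le\frac12$, and let $\delta_{ab}=\delta_b-\delta_a$. Then $\vartheta_{ab}=\theta_{ab}+\delta_{ab}$, and both $\sup_{[0,t]}|\delta_{ab}|$ and $\int_0^t|\dot\delta_{ab}|$ are at most $2E(t)$. Define
\begin{align*}
r_a(t)&=w(t,a)+\e^{-\eps t}\int_Bg(\theta_{ab}(t))\,\rd\kappa^a(b)+\int_B\Gamma_t(a,b)\,\rd m(b)-\dot\Psi_a(t),\\
R&=\sup_{a\in B}\Bigl(|\delta_a(0)|+\int_0^T|r_a|\,\rd t\Bigr),\\
I_{ab}(t)&=\sup_{s\le t}\Bigl|\int_0^s\bigl(h_{ab}-h(\theta_{ab})\bigr)\Bigr|,\qquad
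I(t)=\sup_{a\in B}\int_{\{b\colon g(\theta_{ab})\not\equiv0\}}I_{ab}(t)\,\rd m(b).
\end{align*}
For a sequence of networks we write $E_n$, $R_n$ and $I_n$.

\begin{proposition}\label{prop-compare}
If $\|\kappa\|\le K$ and $R<\infty$, then $E(T)<\infty$ and
\begin{equation}\label{basic}
E(t)\le R+\int_0^t\bigl(LE(s)+2\eps\|g\|_\infty I(s)\bigr)\rd s,\qquad L=2\Lip(g)(K+\|h\|_\infty).
\end{equation}
If $\Psi$ is a reference family and $\cN_n\to D$, then $\limsup_nR_n\le\Delta(\Psi,D)$.
\end{proposition}
\begin{proof}
Let $\bar V_{ab}$ be defined as $V_{ab}$, with $h(\theta_{ab})$ in place of $h_{ab}$. By \eqref{gen},
\[
\dot\delta_a-r_a=\int_B\bigl(g(\vartheta_{ab})-g(\theta_{ab})\bigr)\bigl(\e^{-\eps t}\rd\kappa^a(b)+V_{ab}\,\rd m(b)\bigr)+\int_B(V_{ab}-\bar V_{ab})g(\theta_{ab})\,\rd m(b).
\]
The right-hand side is bounded, so $E(T)<\infty$. Moreover $|V_{ab}|\le\|h\|_\infty$, and integration by parts gives $|V_{ab}-\bar V_{ab}|\le2\eps I_{ab}$. This proves \eqref{basic}.

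For fixed $t$, the functions $b\mapsto g(\Psi_b(t)-x)$, $x\in\T$, form a compact subset of $\cC_{\sf b}(A)$. The convergence of the kernels in Definition~\ref{def-conv} is uniform over this set. Together with \eqref{ref}, this shows that the sum of the two integral terms in $r_a(t)$ differs from $F[\Psi](t,\pi_na)$ by $o(1)$, uniformly in $a$. Apply dominated convergence in $t$ along points $a_n$ that nearly attain $R_n$.
\end{proof}

Let $\err_K(\Psi,D)$ be the supremum of $\limsup_nE_T(\varphi^n,\Psi)$ over all $\cN_n\to D$ with $\|\kappa_n\|\le K$ and all solutions $\varphi^n$, with $\sup\emptyset=0$.

\begin{lemma}\label{le-criterion}
Let $\Psi^k$ be reference families such that $\Delta(\Psi^k,D)\to0$ and $\err_K(\Psi^k,D)\to0$ for every $K$. Then there is a continuous $\Phi\colon A\to\mathcal W$ with
\[
E_T(\Phi,\Psi^k)\le\err_K(\Psi^k,D)\qquad\text{for }K\ge\|\eta_0\|.
\]
If $\Phi$ is determinate, then $D$ is regular on $[0,T]$.
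\end{lemma}
\begin{proof}
The family $\Psi^l$ is a classical solution of the network
\[
\bigl(A,\mu,\mathrm{id},\Psi^l(0),\dot\Psi^l-F[\Psi^l],\eta_0\bigr),
\]
and these networks converge to $D$. Hence $\limsup_lE_T(\Psi^l,\Psi^k)\le\err_K(\Psi^k,D)$. So $(\Psi^k)$ is uniformly Cauchy, and its limit $\Phi$ satisfies the stated bound. If $\Phi$ is determinate, Lemma~\ref{le-closure} and dominated convergence give $F[\Psi^k]\to F[\Phi]$ pointwise. Thus $\Phi$ solves \eqref{char}. Finally, $\err_K(\Phi,D)\le2\err_K(\Psi^k,D)\to0$.
\end{proof}

A reference family $\Psi$ is \emph{stable} if for all $K,\gamma>0$ there is $\beta(\Psi,K,\gamma)>0$ such that, for every datum $D$,
\[
\Delta(\Psi,D)<\beta(\Psi,K,\gamma)\quad\Longrightarrow\quad\err_K(\Psi,D)\le\gamma .
\]

\begin{lemma}\label{le-baire}
Let $\cD$ be the space of data in Theorem~\ref{th-generic} or in Theorem~\ref{th-constant}. Suppose that for every $T>0$, every $k\in\N$ and every non-empty open $U\subseteq\cD$ there are a stable family $\Psi$ and $c\in(0,1]$ such that $\inf_{D\in U}\Delta(\Psi,D)=0$ and
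\begin{equation}\label{disp}
\sup_{a\in A}\,(\rd t\otimes\mu)\bigl\{(t,b)\in[0,T]\times A\colon|\dot\theta_{ab}(t)|\le c\bigr\}\le1/k .
\end{equation}
Then the regular data are residual in $\cD$.
\end{lemma}
\begin{proof}
Fix $T$. The map $D\mapsto\Delta(\Psi,D)$ is continuous. For the dependence on $\eta_0$, this holds because the functions $g(\Psi_\cdot(t)-x)$, $(t,x)\in[0,T]\times\T$, form a compact subset of $\cC(A)$. Let $U_k$ be the set of $D$ for which there are a stable $\Psi$ and $c\in(0,1]$ satisfying \eqref{disp} and
\[
\Delta(\Psi,D)<\min\{1/k,\beta(\Psi,k,c/k)\}.
\]
Then $U_k$ is open, and it is dense by hypothesis.

Let $D\in\bigcap_kU_k$, with corresponding $\Psi^k$ and $c_k$. Lemma~\ref{le-criterion} yields $\Phi$ with $E_T(\Phi,\Psi^k)\le c_k/k$ for large $k$. By \eqref{disp} and Markov's inequality, for every $a$,
\[
(\rd t\otimes\mu)\{(t,b)\colon\dot\Phi_b(t)=\dot\Phi_a(t)\}\le3/k\to0 .
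\]
So $\Phi$ is determinate, and $D$ is regular on $[0,T]$. Now intersect over $T\in\N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-generic}}\label{subsect-generic}

We verify the hypothesis of Lemma~\ref{le-baire}. Fix $\omega^0\in U$.
\smallskip

\noindent\emph{Step 1. For $u\in\cC(A)$ and $\sigma>0$ there is $\tilde u\in\cC(A)$ with $\|\tilde u-u\|_\infty\le2\sigma$ whose law under $\mu$ has a density bounded by $1/\sigma$.}

Let $d\le1$ be a metric for $A$, let $(a_j)_{j\ge1}$ be dense, and let $\xi_j$ be independent and uniform on $[0,1]$. Put
\[
u'=u+\sigma\sum_{j\ge1}2^{-j}\xi_j\,d(\cdot,a_j).
\]
For $a\ne b$ we have $u'(a)\ne u'(b)$ almost surely. As $\mu$ is non-atomic, Fubini's theorem gives a choice of $(\xi_j)$ for which $u'_\#\mu$ has no atoms. Let $G$ be its distribution function, and put $\tilde u=u'+\sigma G(u')$. The variable $G(u')$ is uniform on $[0,1]$, and $|\tilde u(a)-\tilde u(b)|\ge\sigma|G(u'(a))-G(u'(b))|$. This proves the claim.
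\smallskip

\noindent\emph{Step 2. Euler polygons.}

Let $\sigma\le1$, $\tau=T/p$ and $t_j=j\tau$. Put $\Psi_a(0)=\phi_0(a)$, and let $\Psi_a$ have constant slope $u_j(a)$ on $[t_j,t_{j+1}]$. Here $u_j$ is obtained by applying Step~1 to
\[
u=\omega^0(t_j,\cdot)+F[\Psi](t_j,\cdot).
\]
This is legitimate by induction. Indeed, the laws of $u_0,\dots,u_{j-1}$ have no atoms, so $\Psi$ is determinate on $[0,t_j]$. Then $F[\Psi](t,\cdot)$ is continuous for $t\le t_j$, by Lemma~\ref{le-closure} and the weak continuity of $\eta_0$. By Lemma~\ref{le-ref}(i), $\Psi$ is a reference family. The left-hand side of \eqref{disp} is at most $2cT/\sigma$, so \eqref{disp} holds for small $c$.

Since $|F[\Psi]|\le\|g\|_\infty(\|\eta_0\|+\|h\|_\infty)$, the slopes are bounded independently of $\sigma$ and $\tau$. Hence $F[\Psi]$ is Lipschitz in $t$, uniformly in $a$, $\sigma$ and $\tau$. Therefore
\[
y=\dot\Psi-F[\Psi]-\omega^0
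\]
tends to zero uniformly as $\sigma,\tau\to0$, and it is continuous away from the times $t_j$.

Let $\chi\colon\R^+\to[0,1]$ be continuous and vanish near the $t_j$ and on $[T,\infty)$. Fix $\sigma$ and $\tau$ so small that $\omega^0+\chi y\in U$ for all such $\chi$. The defect of $\Psi$ for this frequency is at most $\|y\|_\infty\int_0^T(1-\chi)\,\rd t$, which can be made arbitrarily small.
\smallskip

\noindent\emph{Step 3. The family $\Psi$ is stable.}

Let $\cN_n\to D$ with $\|\kappa_n\|\le K$. The constants below depend on $\Psi$ and $K$, but not on $D$. Apply Lemma~\ref{le-cross} within each $[t_j,t_{j+1}]$, with $c=0$, $\zeta=\|h\|_\infty$ and constant $v$. Combined with the trivial bound $|h_{ab}-h(\theta_{ab})|\le2\|h\|_\infty$, it gives
\[
I_{ab}(t)\le C\sum_{j<p}\min\Bigl\{1,\frac{E_n(t)}{|u_j(\pi_nb)-u_j(\pi_na)|}\Bigr\},
\]
where a term with zero denominator is read as $1$. The laws $(u_j)_\#\mu$ have no atoms. So $(u_j)_\#\mu_n$ differs from $(u_j)_\#\mu$ on every interval by at most some $\gamma_n\to0$. The layer cake formula yields
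\[
I_n(t)\le C\gamma_n+C\int_0^1\min\Bigl\{1,\frac{2E_n(t)}{\sigma\lambda}\Bigr\}\rd\lambda=C\gamma_n+C\ell\bigl(2E_n(t)/\sigma\bigr),
\]
where $\ell(r)=r(1+\log(1/r))$ for $r\le1$ and $\ell(r)=1$ otherwise. Insert this into \eqref{basic}. We have $\int_0^1(r+\ell(2r/\sigma))^{-1}\rd r=\infty$ and $\limsup_n(R_n+C\gamma_n)\le\Delta(\Psi,D)$. Hence Lemma~\ref{le-gronwall}(i) shows that $\Psi$ is stable.\qed

\subsection{Proof of Theorem~\ref{th-constant}}

Again we verify the hypothesis of Lemma~\ref{le-baire}.
\smallskip

\noindent\emph{Step 1. Reduction to clusters.}

By uniform continuity, $U$ contains a datum with $\|\eta_0\|<K_0$ that is constant on the cells of a partition of $A$ into non-empty clopen sets $A_1,\dots,A_p$. As $\mu$ is non-atomic, we may assume that $T\mu(A_i)\le1/(2k)$ for all $i$. Consider the system for $Y=(\phi_i,\omega_i,X_{ij})_{i,j\le p}$,
\begin{equation}\label{cluster}
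\begin{gathered}
\dot\phi_i=\omega_i+\sum_jX_{ij}g(\phi_j-\phi_i),\qquad\dot\omega_i=0,\\
\dot X_{ij}=-\eps\bigl(X_{ij}+\mu(A_j)h(\phi_j-\phi_i)\bigr).
\end{gathered}
\end{equation}
A datum that is constant on the cells determines $Y(0)$, with $X_{ij}(0)=\eta_0^a(A_j)$ for $a\in A_i$. We can vary these numbers by adding small multiples of Dirac masses to $\eta_0^a$. So there is a bounded open box $Q$ of initial values that all come from data in $U$. Every Carath\'eodory solution starting in $Q$ defines a reference family, namely $\Psi_a=\phi_i$ on $A_i$, which has zero defect for a datum in $U$. Put $v_{ij}=\dot\phi_j-\dot\phi_i$.
\smallskip

\noindent\emph{Step 2. Some such solution has the following property. If $i\ne j$, $t_0\in[0,T]$ and $v_{ij}(t_0)=0$, then $h$ is continuous at $\phi_j(t_0)-\phi_i(t_0)$, and $\dot v_{ij}(t_0)$ exists and is not zero.}

The argument is of the type known as Bulinskaya's lemma. Replace $h$ by $h_n$ in the equations with $i\neq j$, and choose $Y(0)$ uniformly in $Q$. The solutions stay in a fixed compact set and are uniformly Lipschitz. The divergence of the vector field is
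\[
-\sum_{i\ne j}X_{ij}g'(\phi_j-\phi_i)-\eps p^2,
\]
which is bounded on this set independently of $n$. By Liouville's theorem, the laws at all times $t\le T$ have densities bounded by one constant.

By the theorems of Prokhorov and Skorokhod, copies of a subsequence converge almost surely and uniformly to a process $Y$ with the same bounds. Let $S\subseteq\T^p$ be the null set on which some $\phi_j-\phi_i$, $i\ne j$, is a discontinuity of $h$. Almost surely $\phi(t)\notin S$ for a.e.\ $t$. By dominated convergence, $Y$ is then a Carath\'eodory solution of \eqref{cluster}.

Fix $i\ne j$. The function $v=v_{ij}$ has a deterministic Lipschitz constant $M$. It equals $\omega_j-\omega_i$ plus a function of $(\phi,X)$. Integrating first in $\omega_j$, we get for open $O\subseteq\T^p$
\[
\mathbb P\bigl(|v(t)|\le r,\ \phi(t)\in O\bigr)\le Cr|O|.
\]
By Fatou's lemma, the variable
\[
\Xi(O)=\liminf_{l\to\infty}\,l\,\bigl|\{t\in[0,T]\colon|v(t)|\le1/l,\ \phi(t)\in O\}\bigr|
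\]
has expectation at most $CT|O|$. Take open sets $O_q\supseteq S$ with $|O_q|\to0$. Almost surely $\inf_q\Xi(O_q)=0$ and $\Xi(\T^p)<\infty$.

Suppose that $v(t_0)=0$. If $\phi(t_0)\in S$, then $\Xi(O_q)\ge1/M$ for all $q$, which is excluded. So $\phi(t_0)\notin S$. Then $X$, and with it $v$, is differentiable at $t_0$. If $\dot v(t_0)=0$, then $\Xi(\T^p)=\infty$, which is also excluded. This proves the claim.

Fix such a solution. Each $v_{ij}$ with $i\ne j$ has finitely many zeros in $[0,T]$. Since $T\mu(A_i)\le1/(2k)$, condition \eqref{disp} holds for small $c$.
\smallskip

\noindent\emph{Step 3. The family $\Psi$ is stable.}

If not, then by Proposition~\ref{prop-compare} there are $K,\gamma>0$ and solutions of networks with $\|\kappa_n\|\le K$, $R_n\to0$ and $E_n(T)>\gamma$. Let $\bar I_n(t)$ be the supremum of $I_{ab}(t)$ over pairs with labels in different cells.

Pairs in the same cell have $\theta_{ab}=0$. If $g(0)=0$, they do not enter $I_n$. If $h$ is Lipschitz near $0$, they satisfy $|h_{ab}-h(0)|\le C|\delta_{ab}|$, and so $I_{ab}\le CE_n$. In both cases \eqref{basic} and Gronwall's inequality give
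\begin{equation}\label{EI}
E_n(t)\le CR_n+C\int_0^t\bar I_n(s)\,\rd s .
\end{equation}
The functions $\bar I_n$ are non-decreasing and $2\|h\|_\infty$-Lipschitz, and they vanish at $0$. Passing to a subsequence, we may assume that $\bar I_n\to\bar I$ uniformly. By \eqref{EI}, $\bar I\not\equiv0$, so $t_0=\max\{t\colon\bar I(t)=0\}$ is less than $T$.

We now argue as in Nagumo's uniqueness criterion. For small $\tau>0$, put
\[
\Lambda=\sup_{0<s\le\tau}\bar I(t_0+s)/s\in(0,2\|h\|_\infty].
\]
From now on constants are independent of $\tau$, and $o(1)$ refers to $n\to\infty$. By \eqref{EI},
\begin{equation}\label{quad}
E_n(t_0+s)\le C\Lambda s^2+o(1)\qquad\text{uniformly in }s\in[0,\tau].
\end{equation}
Let $a$ and $b$ have labels in $A_i$ and $A_j$, with $i\ne j$. If $v_{ij}(t_0)\ne0$, then Lemma~\ref{le-cross} and \eqref{quad} give
\[
I_{ab}(t_0+s)\le\bar I_n(t_0)+CE_n(t_0+s)\le C\tau\Lambda s+o(1).
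\]
If $v_{ij}(t_0)=0$, then $|v_{ij}(t_0+s)|\ge s/C$ on $[0,\tau]$ by Step~2. For large $n$, both $\theta_{ab}$ and $\vartheta_{ab}$ stay within $C\tau$ of the continuity point $\theta_{ab}(t_0)$ during this time. So Lemma~\ref{le-cross} applies with $c=h(\theta_{ab}(t_0))$ and with some $\zeta(\tau)$ that tends to zero with $\tau$. We use it on $[t_0+s_0,t_0+s_1]$, where $0<s_0<s_1\le s$. Integration by parts gives
\[
\int_{s_0}^{s_1}\frac{|\dot\delta_{ab}(t_0+r)|}{r}\,\rd r\le\frac{2E_n(t_0+s_1)}{s_1}+\int_{s_0}^{s_1}\frac{2E_n(t_0+r)}{r^2}\,\rd r .
\]
Thus, by \eqref{quad}, the bracket in Lemma~\ref{le-cross} is at most $C\Lambda s+o(1)/s_0$. Estimating trivially on $[t_0,t_0+s_0]$, we obtain
\[
I_{ab}(t_0+s)\le\bar I_n(t_0)+2\|h\|_\infty s_0+C\zeta(\tau)\Lambda s+o(1)/s_0 .
\]
These bounds are uniform in $a$ and $b$. Let $n\to\infty$, and then $s_0\to0$. The result is $\Lambda\le C(\tau+\zeta(\tau))\Lambda$, a contradiction for small $\tau$.\qed

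\subsection{Proof of Theorem~\ref{th-BV}}

Let $\Psi^k$ solve \eqref{char} with $h_k$ in place of $h$. It exists by Picard iteration for the difference $\Psi^k-\phi_0-\int_0^\cdot\omega$ in $\cC_{\sf b}([0,T]\times A)$, and it is continuous from $A$ to $\mathcal W$. We first prove the density bounds for $\Psi^k$, uniformly in $k$. Put
\[
q(s)=\sup_{y\in\T}\int_A|h_k'(\Psi^k_b(s)-y)|\,\rd\mu(b).
\]
This function is bounded and continuous. If all fibre laws at time $s$ have densities bounded by $\rho$, then $q(s)\le\Var(h)\rho$. If $\Var(h)=0$, then $q=0$, and the continuity arguments below are not needed.

Let $d$ be a lift of $\Psi^k_{(x,z_2)}-\Psi^k_{(x,z_1)}$. Since $\eta_0^{(x,z)}$ does not depend on $z$,
\begin{equation}\label{two}
\bigl|\dot d(t)-\omega(t,x,z_2)+\omega(t,x,z_1)\bigr|\le L_0|d(t)|+\eps\|g\|_\infty\int_0^tq(s)|d(s)|\,\rd s .
\end{equation}

\noindent\emph{Step 1. The density bound in case \textnormal{(i)}.}

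Fix a smooth probability density $\chi$ with compact support in $(0,1)$. For $0<\tau\le\min\{t,1\}$, let $f(s)=\chi((s-t+\tau)/\tau)$. By the spectral representation of fractional Brownian motion, $f$ lies in the Cameron--Martin space of $P^x$, and its norm there satisfies
\[
\|f\|^2\le C\int_\R|\xi|^{1+2\alpha}|\hat f(\xi)|^2\,\rd\xi=C'\tau^{-2\alpha}.
\]
Hence $z=z'+\xi f$, where $\xi$ is Gaussian with variance $\|f\|^{-2}$ and is independent of $z'$ \cite{B98}. The density $p$ of $\xi$ is at most $C\tau^{-\alpha}$.

Fix $x$ and $z'$, and let $z_i=z'+\xi_if$ with $\xi_1<\xi_2$. By \eqref{two} and Gronwall's inequality, $d=0$ on $[0,t-\tau]$. Suppose that
\begin{equation}\label{small}
L_0\tau+\eps\|g\|_\infty\tau\int_{t-\tau}^tq(s)\,\rd s\le\tfrac13 .
\end{equation}
Then \eqref{two} gives $|d(s)-(\xi_2-\xi_1)\int_0^sf|\le\frac13\sup_{[0,t]}|d|$ for $s\le t$. It follows that
\[
\tfrac12\tau(\xi_2-\xi_1)\le d(t)\le\tfrac32\tau(\xi_2-\xi_1).
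\]
So the lifted phase at time $t$ increases in $\xi$ with slope at least $\tau/2$. The values of $\xi$ that lead to a given point of $\T$ are at least $2/(3\tau)$ apart. As $p$ is unimodal, the phase has a conditional density bounded by
\begin{equation}\label{dens}
\frac2\tau\Bigl(2\|p\|_\infty+\frac{3\tau}2\Bigr)\le C_1\tau^{-1-\alpha},\qquad C_1=C_1(\sigma,\alpha).
\end{equation}
The same bound then holds for the fibre laws.

Now let $\tau(t)=\lambda\min\{t,1\}$ and $\bar q(t)=C_1\Var(h)\tau(t)^{-1-\alpha}$. Here $\lambda\in(0,\frac12]$ is so small that
\[
L_0\lambda+8\eps\|g\|_\infty C_1\Var(h)\lambda^{1-\alpha}\le\tfrac13,
\]
which is possible because $\alpha<1$. Suppose that $q\le2\bar q$ on $(0,t]$. Then $q\le8\bar q(t)$ on $[t-\tau(t),t]$, so \eqref{small} holds with $\tau=\tau(t)$. By \eqref{dens}, $q(t)\le\bar q(t)$. Since $q$ is bounded and continuous and $\bar q(0+)=\infty$, it follows that $q\le\bar q$ for all times. Thus \eqref{dens} holds for every $t>0$ with $\tau=\tau(t)$, independently of $k$ and $T$.
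\smallskip

\noindent\emph{Step 2. The density bound in case \textnormal{(ii)}.}

Suppose that $q(s)\le3M\Var(h)\e^{L_0s}$ on $[0,t]$, and let $d(0)>0$. By \eqref{two}, we can write $\dot d=cd+\psi$, where $|c(s)|\le L_0$ and $|\psi(s)|\le\eps\|g\|_\infty\int_0^sq|d|$. The function $j(s)=\exp(-\int_0^sc)\,d(s)/d(0)$ satisfies
\[
\sup_{[0,t]}|j-1|\le\tfrac32\eps\|g\|_\infty M\,\Var(h)\,T^2\e^{L_0T}\sup_{[0,t]}|j|\le\tfrac13\sup_{[0,t]}|j| .
\]
Hence $j\ge\frac12$. So $z\mapsto\Psi^k_{(x,z)}(t)$ is a circle map of degree one with slope at least $\frac12\e^{-L_0t}$. The fibre densities are therefore at most $2M\e^{L_0t}$, and $q(t)\le2M\Var(h)\e^{L_0t}$. By continuity, these bounds hold on all of $[0,T]$.
\smallskip

\noindent\emph{Step 3. Conclusion.}

In both cases the law of $b\mapsto\Psi^k_b(s)$ has a density at most $Cs^{-1-\alpha}$ for $0<s\le T$, where we take $\alpha=\frac12$ in case (ii). By Lemma~\ref{le-ref}(ii), $\Psi^k$ is a reference family for the rule $h$. Moreover,
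\[
\Delta(\Psi^k,D)\le C\int_0^T\min\bigl\{1,\|h_k-h\|_{L^1}s^{-1-\alpha}\bigr\}\,\rd s\to0 .
\]

Let $\cN_n\to D$ with $\|\kappa_n\|\le K$. Let $\lambda_h$ be the Stieltjes measure on $\T$ of the variation function of $h$, which has mass $\Var(h)$. Then $|h_{ab}(s)-h(\theta_{ab}(s))|$ is at most the $\lambda_h$-measure of the closed arc of radius $2E_n(s)$ about $\theta_{ab}(s)$. By Fubini's theorem,
\[
\int_{B_n}|h_{ab}(s)-h(\theta_{ab}(s))|\,\rd m_n(b)\le\Var(h)\bigl(Cs^{-1-\alpha}E_n(s)+\gamma_n(s)\bigr).
\]
Here $\gamma_n(s)\le1$ is the largest discrepancy, over arcs, between the laws of $b\mapsto\Psi^k_b(s)$ under $\mu_n$ and under $\mu$. It tends to zero for each $s>0$.

Fix $s_0\in(0,1]$. Use this estimate for $s\ge s_0$ and the trivial one for $s<s_0$. Then \eqref{basic} gives
\[
E_n(t)\le R_n+o(1)+Cs_0t+L\int_0^tE_n\,\rd s+Ct\int_0^t\mathbf 1_{\{s\ge s_0\}}s^{-1-\alpha}E_n(s)\,\rd s .
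\]
So $u(t)=E_n(t)/(t+s_0)$ satisfies
\[
u(t)\le\frac{R_n+o(1)}{s_0}+Cs_0+C\int_0^t(1+s^{-\alpha})u(s)\,\rd s .
\]
Since $\alpha<1$, Gronwall's inequality yields
\[
\err_K(\Psi^k,D)\le C\bigl(\Delta(\Psi^k,D)/s_0+s_0\bigr),
\]
with $C$ independent of $k$ and $s_0$. Hence $\err_K(\Psi^k,D)\to0$, and Lemma~\ref{le-criterion} applies. The limit $\Phi$ inherits the density bounds. It is determinate, because $h$ has only countably many discontinuities.\qed

\subsection{Proof of Theorem~\ref{th-osgood}}

If (i) fails, so does (ii), by Example~\ref{ex-osgood}. Assume (i). As $h$ is continuous, every path is determinate. So every continuous $\Psi\colon A\to\mathcal W$ is a reference family, and $I(t)\le2\int_0^t\varpi(E(s))\,\rd s$. By Proposition~\ref{prop-compare} and Lemma~\ref{le-gronwall}(ii), $\err_K(\Psi,D)\to0$ as $\Delta(\Psi,D)\to0$, uniformly in $\Psi$. Take the Euler polygons of Section~\ref{subsect-generic} with $\omega^0=\omega$, without modifying their slopes. Their defects tend to zero with $\tau$. Now apply Lemma~\ref{le-criterion}.\qed

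\subsection{Proof of Proposition~\ref{prop-ac}}

The datum is regular by Theorem~\ref{th-osgood}. Fix $x$. For $z\in\R$, the lift $u$ of $\Phi_{(x,z)}$ that starts at $z$ solves
\[
u(t)=z+\int_0^t\Bigl(G_1(s,u(s))+\int_0^sG_2(s,r,u(s),u(r))\,\rd r\Bigr)\rd s,
\]
where $G_1$ and $G_2$ are read off from \eqref{char} and do not depend on $z$. They extend to bounded holomorphic functions of the phase variables in a fixed strip about the real axis. The linearization of this equation in $\cC([0,T],\mathbb C)$ is the identity minus a Volterra operator with bounded kernel, and hence is invertible. By the holomorphic implicit function theorem, $z\mapsto u(t)$ is real analytic. This map commutes with integer shifts, so it is not constant and has finitely many critical points in $\T$. Preimages of null sets are therefore null.\qed

\section{Discussions and outlook}\label{sect-discussion}

\subsection{The notion of genericity}
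Theorems~\ref{th-generic} and~\ref{th-constant} are statements about Baire category. They do not decide whether a given smooth datum is regular, and the examples show that very simple data can fail to be. Theorem~\ref{th-BV} gives verifiable conditions, but only for rules of bounded variation. We do not know whether its first part extends to all bounded Borel rules.

\subsection{Constant frequencies}
Theorem~\ref{th-constant} covers Kuramoto's coupling with any Riemann integrable Borel rule. It does not cover a phase-lagged coupling, with $g(0)\ne0$, together with a jump of $h$ at the origin. In that case a cluster may break up by itself, and a different dense family of stable solutions is needed.

\appendix

\section{Gronwall inequalities}

\begin{lemma}\label{le-gronwall}
Let $E\colon[0,T]\to\R^+$ be non-decreasing, and let $R,C>0$.
\begin{enumerate}
\item[(i)] Let $\psi$ be continuous, non-decreasing and positive on $(0,\infty)$. If $E(t)\le R+\int_0^t\psi(E(s))\,\rd s$ on $[0,T]$, then $\int_R^{E(T)}\psi(r)^{-1}\rd r\le T$.
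\item[(ii)] Let $\varpi$ be a modulus. If
\[
E(t)\le R+C\int_0^t\Bigl(E(s)+\int_0^s\varpi(E(r))\,\rd r\Bigr)\rd s\qquad\text{on }[0,T],
\]
then $E(T)\le\e^{CT}y$ for some $y\ge R$ with $\int_R^y(r\varpi(r))^{-1/2}\,\rd r\le T\sqrt{2C\e^{CT}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is Osgood's lemma: the right-hand side $Y$ satisfies $\dot Y\le\psi(Y)$.

(ii) Put $Y(t)=R+C\int_0^t\int_0^s\varpi(E(r))\,\rd r\,\rd s$. Gronwall's inequality gives $E\le\e^{CT}Y$, so $\ddot Y\le C\e^{CT}\varpi(Y)$ by concavity. Multiply by $\dot Y\ge0$ and integrate to get $\dot Y^2\le2C\e^{CT}Y\varpi(Y)$. Take $y=Y(T)$.
\end{proof}

\end{document}
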